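\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On magnetohydrostatic equilibria]
{On magnetohydrostatic equilibria with nested flux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations of magnetohydrostatics in a solid torus with
prescribed boundary, pressure profile and rotational transform. Adapting
the Baire category method of De Lellis and Sz\'ekelyhidi, we show that this
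problem always has infinitely many bounded weak solutions with Lipschitz
pressure and nested Lipschitz flux surfaces. No symmetry, smallness or
Diophantine condition is required.

The same construction shows that every smooth approximate equilibrium is
close in $L^2$ to an exact weak one with the same boundary and profiles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer
normal $n$. The subject of this paper is the system of magnetohydrostatics
\begin{equation}\label{e:mhs}
\left\{
\begin{array}{ll}
\curl B\times B=\nabla p&\text{in }\Omega,\\
\Div B=0&\text{in }\Omega,\\
B\cdot n=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
for a magnetic field $B$ and a plasma pressure $p$. We call
$(B,p)\in L^2\times L^1$ a \emph{weak solution} if
\begin{equation}\label{e:weak}
\int_\Omega B\cdot\nabla\phi=0,\qquad
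\int_\Omega\Bigl[B\otimes B-\bigl(\tfrac12|B|^2+p\bigr)I\Bigr]:\nabla\varphi=0
\end{equation}
for all $\phi\in C^\infty(\R^3)$ and $\varphi\in C_c^\infty(\Omega;\R^3)$.

Classical solutions satisfy $B\cdot\nabla p=0$. In a confined plasma the
pressure is therefore constant on a family of nested invariant tori, the
\emph{flux surfaces}. The corresponding boundary value problem goes back to
Kruskal and Kulsrud \cite{KK}: given a solid torus, find a solution with
nested flux surfaces on which the pressure and the rotational transform take
prescribed values. This is the problem solved numerically in the design of
stellarators \cite{HW}. Under axial symmetry it reduces to a scalar elliptic
equation. In the absence of symmetry, Grad \cite{Grad} argued that
resonances on the tori with rational transform rule out smooth solutions in
general.

This leaves the question of whether the problem is solvable in the weak
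sense. The known existence theorems for general classes of domains give up
part of it. In \cite{BL,ELP} the pressure is a step function, and in
\cite{CDG} an external force is added. The convex integration solutions of
\cite{EPP} have the right invariant tori, but these are only H\"older
continuous and the pressure is not prescribed on them. Section 2 gives more
details. To our knowledge no result with a prescribed continuous, nonconstant
pressure profile was available, even for all small perturbations of one
axisymmetric torus.

We answer the question for arbitrary data. A \emph{reference configuration}
is a triple $(B_0,\psi_0,P)$ of the following kind. The field
$B_0\in C^\infty(\overline\Omega;\R^3)$ is divergence-free, tangent to
$\partial\Omega$ and nowhere zero. The function
$\psi_0\in C^\infty(\overline\Omega)$ satisfies $B_0\cdot\nabla\psi_0=0$, and
its critical set $\Gamma$ has measure zero. Finally $P\in C^\infty(\R)$, and
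we write $p_0=P(\psi_0)$. No force balance is assumed. Every solid torus
carries such configurations, with any smooth pressure profile and rotational
transform (see Section \ref{ss:tori}).

\begin{theorem}\label{t:main}
Let $(B_0,\psi_0,P)$ be a reference configuration. There are a constant $L$
and infinitely many weak solutions $(B,p)$ of \eqref{e:mhs}, each with a
volume-preserving homeomorphism $\Phi$ of $\overline\Omega$ fixing
$\partial\Omega\cup\Gamma$ pointwise, such that:
\begin{itemize}
\item[(a)] $L^{-1}\le|B|^2\le L$ almost everywhere;
\item[(b)] the function $\psi=\psi_0\circ\Phi^{-1}$ is Lipschitz,
$p=P(\psi)$, and almost everywhere
\[
B\cdot\nabla\psi=0,\qquad|\nabla\psi|\le L|\nabla\psi_0|,\qquad
\nabla\psi\cdot\nabla\psi_0\ge L^{-1}|\nabla\psi_0|^2;
\]
\item[(c)] if $Y^0_t$ is the flow of $B_0$ and
$Y_t=\Phi\circ Y^0_t\circ\Phi^{-1}$, then for almost every $x$
\[
Y_t(x)=x+\int_0^tB(Y_s(x))\,ds\qquad\text{for all }t\in\R.
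\]
\end{itemize}
Moreover, $\Phi$ can be taken uniformly as close to the identity as we wish.
\end{theorem}

By (b), away from $\Gamma$ every level set of $\psi$ is locally a Lipschitz
graph, and the Lorentz force $\nabla p$ is a bounded function. By (c), the
field lines are topologically conjugate to those of $B_0$. In particular each
flux surface has the prescribed rotational transform, rational or not.

The fields constructed for Theorem \ref{t:main} are much stronger than $B_0$.
This can be avoided when $B_0$ is already nearly in equilibrium.

\begin{theorem}\label{t:shadow}
For all $\Lambda,\eta>0$ there is $\eps>0$ with the following property.
Suppose that $\operatorname{diam}\Omega\le\Lambda$ and that the reference
configuration satisfies
\[
|B_0|\le\Lambda,\qquad|\curl B_0\times B_0-\nabla p_0|\le\eps
\qquad\text{in }\Omega.
\]
Then the solutions in Theorem \ref{t:main} can be chosen with
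$\|B-B_0\|_{L^2}\le\eta$, and with $L$ depending only on $\Lambda$ and $\eta$.
\end{theorem}

For instance, start from a reference configuration that solves \eqref{e:mhs}
classically, such as an axisymmetric one. Transport its flux function and its
magnetic flux by any smooth diffeomorphism that is $C^2$-close to the
identity. Theorem \ref{t:shadow} applies in the deformed domain. Thus, among
weak solutions, equilibria with nested flux surfaces survive all small
deformations of the boundary.

\begin{remark}
Our fields are only bounded. We do not claim that $\curl B$ is a measure, or
that the solutions minimize the energy. The theorems do not bear on Grad's
conjecture for smooth fields.
\end{remark}

The method is that of De Lellis and Sz\'ekelyhidi \cite{DS}. They relax the
Euler equations to a linear system with a convex constraint and remove the
Reynolds stress by a Baire category argument. Their oscillations keep the
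speed and the pressure fixed, which makes the local energy equality automatic.
Here the role of that equality is played by $B\cdot\nabla p=0$, and we too
build it into the space of subsolutions. The idea of keeping every
subsolution diffeomorphic to $B_0$ is taken from \cite{EPP}.

The new difficulty is the Lipschitz bound on $\psi$. Oscillations at constant
$|B|$ with bounded $\nabla\psi$ cannot transmit Reynolds stress across the
flux surfaces, see \eqref{e:quadratic}. We therefore use a second family of
waves, in which $|B|$ and $\nabla\psi$ oscillate together. These make the
stress tangent to the surfaces. The oscillations of \cite{DS} then remove it.

Section 2 reviews the relevant notions of equilibrium. Section 3 states a
general existence criterion, Proposition \ref{p:main}, which is proved in
Section 4. In Section 5 we show that isotropic Reynolds stresses meet this
criterion, and in Section 6 we deduce both theorems.

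\section{An overview of the different notions of equilibrium}

\subsection{Nested tori}\label{ss:tori}
Let $\overline\Omega$ be diffeomorphic to the product of a closed disc, with
polar coordinates $(r,\vartheta)$, and a circle, with angle $\omega$. Put
$\psi_0=r^2/2$. Given a smooth function $\iota$, let $B_0$ be the vector field
whose flux $2$-form is
\[
d\psi_0\wedge\bigl(d\vartheta-\iota(\psi_0)\,d\omega\bigr).
\]
This form is smooth, closed and nowhere zero. Hence $(B_0,\psi_0,P)$ is a
reference configuration for every $P$, and $\Gamma$ is the axis $r=0$. The
torus $\{\psi_0=c\}$ encloses the toroidal flux $2\pi c$, and its field lines
have slope $d\vartheta/d\omega=\iota(c)$, the \emph{rotational transform}. For
these configurations Theorem \ref{t:main} solves the problem of \cite{KK}. The
theorem also covers configurations with magnetic islands.

\subsection{Smooth and piecewise smooth equilibria}
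Special smooth equilibria without axial symmetry do exist, for instance those
of Lortz \cite{Lortz}, which have a reflection symmetry and closed field
lines. In such examples the data are not at one's disposal.

Bruno and Laurence \cite{BL} used KAM theory to construct piecewise smooth
equilibria in small perturbations of an axisymmetric torus. Enciso, Luque and
Peralta-Salas \cite{ELP} treated a class of nondegenerate tori that need not
be close to axisymmetric ones. In both works the pressure is piecewise
constant and jumps across finitely many tori. One can also modify the model,
by a small force \cite{CDG} or by adding an elastic energy \cite{BCR}.

\subsection{Weak solutions and Bernoulli's law}
System \eqref{e:mhs} is the stationary Euler system with velocity $B$,
hydrodynamic pressure $-p-\frac12|B|^2$ and Bernoulli function $-p$. In this
language $\Div(pB)=0$ is the local energy equality. It does not follow from
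\eqref{e:weak}, and it is what makes $p$ a flux function.

Choffrut and Sz\'ekelyhidi \cite{CS} proved an $h$-principle for bounded
stationary solutions, with no constraint on the field lines. Moffatt
\cite{Mof} had asked for equilibria with prescribed topology. Enciso,
Pe\~nafiel-Tomico and Peralta-Salas \cite{EPP} constructed H\"older continuous
solutions whose flow is conjugate to a given one by a volume-preserving
H\"older homeomorphism. Their fields are more regular than ours. What Theorem
\ref{t:main} adds is property (b): the invariant tori are Lipschitz, and the
pressure is a prescribed Lipschitz function that is constant on them.

\section{A criterion for the existence of equilibria}

\subsection{Magnetohydrostatics as a differential inclusion}
Let $\Sym$ be the space of symmetric $3\times3$ matrices, with the operator
norm. For $M\in\Sym$ and $p\in\R$ set
\[
T(M,p)=M-\bigl(\tfrac12\tr M+p\bigr)I.
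\]
For fixed $p$ this is an affine bijection of $\Sym$. The force balance
consists of the linear equation $\Div T(M,p)=0$ and the pointwise constraint
$M=B\otimes B$. We write $\zeta$ for the value of $\nabla\psi$ and introduce
the space of \emph{states} and the \emph{Reynolds stress}
\begin{gather*}
Z=\bigl\{z=(\zeta,B,M)\in(\R^3\setminus\{0\})\times\R^3\times\Sym:\
\zeta\cdot B=0\bigr\},\\
R(z)=M-B\otimes B.
\end{gather*}
Note that $R$ is concave with respect to the order of symmetric matrices.

\begin{definition}\label{d:admissible}
Let $z\in Z$ and $|\nu|=1$. A vector $\bar z=(\alpha\nu,b,A)$, with
$\alpha\in\R$, $b\in\R^3$ and $A\in\Sym$, is an \emph{admissible direction}
at $z$ with normal $\nu$ if
\begin{equation}\label{e:adm}
b\cdot\nu=0,\qquad b\cdot\zeta+\alpha B\cdot\nu=0,\qquad
A\nu=s\nu,\quad\text{where }s=\tfrac12\tr A,
\end{equation}
and if $\alpha=0$ in case $\nu$ is parallel to $\zeta$.
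\end{definition}

The line $z_t=z+t\bar z=(\zeta_t,B_t,M_t)$ then lies in $Z$, and $\bar z$ is
admissible at each of its points. Compact segments of such lines are called
\emph{admissible segments}. Along the line we have
\begin{equation}\label{e:quadratic}
M_t\zeta_t=M\zeta+t(A\zeta+\alpha M\nu)+t^2\alpha s\,\nu .
\end{equation}
Exact solutions satisfy $M\zeta=0$. If $\tr M$ is constant on a segment, then
$s=0$ and \eqref{e:quadratic} is affine in $t$. Laminations of exact states
along such segments therefore never leave the set $\{M\zeta=0\}$. This
motivates the next definition.

\begin{definition}\label{d:hull}
Let $\zeta_0\ne0$ and $L>1$. We denote by $\Cc=\Cc(\zeta_0,L)$ the set of
$z\in Z$ such that $M\zeta=0$, $R(z)$ is positive definite on $\zeta^\perp$,
and
\begin{equation}\label{e:bounds}
L^{-1}<\tr M<L,\qquad|\zeta|<L|\zeta_0|,\qquad
\zeta\cdot\zeta_0>L^{-1}|\zeta_0|^2 .
\end{equation}
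A \emph{crossing segment} is a nondegenerate admissible segment with both
endpoints in $\Cc$ and $\alpha s\ne0$. Let $U_1$ be the union of all crossing
segments, without their endpoints. Let $U_{k+1}$ be the union of all
admissible segments with both endpoints in $U_k$. We set
$U=U(\zeta_0,L)=\bigcup_kU_k$.
\end{definition}

The set $\Cc$ is relatively open in $\{z\in Z:M\zeta=0\}$. An admissible
segment with endpoints in $U$ is contained in $U$.

\begin{lemma}\label{l:hull}
The sets $U(\zeta_0,L)$ increase with $L$ and have the following properties.
\begin{itemize}
\item[(i)] Every $z\in U$ satisfies $R(z)\ge0$ and \eqref{e:bounds}.
\item[(ii)] If $z_j\to z$ in $Z$, every admissible direction at $z$ is a limit
of admissible directions at $z_j$.
\item[(iii)] The set $\{(\zeta_0,z):z\in U(\zeta_0,L)\}$ is open in
$(\R^3\setminus\{0\})\times Z$.
\item[(iv)] This set is invariant under simultaneous rotations of all the
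variables, and under $(\zeta_0,\zeta)\mapsto(\lambda\zeta_0,\lambda\zeta)$ for
$\lambda>0$. For $\lambda\ge1$, the map $(B,M)\mapsto(\lambda B,\lambda^2M)$
sends $U(\zeta_0,L)$ into $U(\zeta_0,\lambda^2L)$.
\end{itemize}
\end{lemma}

We can now state the criterion. From here on $\Omega'=\Omega\setminus\Gamma$,
an open set of full measure in $\Omega$.

\begin{proposition}\label{p:main}
Let $(B_0,\psi_0,P)$ be a reference configuration. Suppose that
$M_0\in C^\infty(\overline\Omega;\Sym)$ satisfies $\Div T(M_0,p_0)=0$ and
\begin{equation}\label{e:hyp}
(\nabla\psi_0,B_0,M_0)(x)\in U_x:=U(\nabla\psi_0(x),L)
\qquad\text{for all }x\in\Omega'.
\end{equation}
Then there are weak solutions $(B_j,p_j)$ and homeomorphisms $\Phi_j$ as in
Theorem \ref{t:main}, with this constant $L$, such that
$\Phi_j\to\mathrm{id}$ uniformly and
\[
B_j\rightharpoonup B_0,\qquad B_j\otimes B_j\rightharpoonup M_0
\qquad\text{weakly in }L^2(\Omega).
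\]
Furthermore, $T(B_j\otimes B_j,p_j)-T(M_0,p_0)$, extended by zero, is
divergence-free in $\R^3$.
\end{proposition}

\subsection{Proof of Lemma \ref{l:hull}}\label{ss:hull}
We begin with an observation that will be used again. Suppose that $\nu$ is
not parallel to $\zeta$, and let $\alpha,s\in\R$. Then there is exactly one
$A\in\Sym$ such that
\begin{equation}\label{e:A}
A\nu=s\nu,\qquad\tr A=2s,\qquad A\zeta+\alpha M\nu\in\R\nu .
\end{equation}
Indeed, these conditions prescribe the trace of $A$ on the plane $\nu^\perp$
and its action on the nonzero vector
$\zeta_\perp=\zeta-(\zeta\cdot\nu)\nu$ in this plane. The matrix $A$ is linear
in $(\alpha,s)$ and continuous in $(z,\nu)$.

\smallskip
\textbf{(i)} On $\Cc$ we have $R\zeta=0$, and hence $R\ge0$. This inequality
and \eqref{e:bounds} are preserved by convex combinations.

\smallskip
\textbf{(ii)} If $\nu$ is not parallel to $\zeta$, keep $\alpha,\nu,A$ and add
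to $b$ the small multiple of $(\zeta_j)_\perp$ that restores \eqref{e:adm}. If
$\nu$ is parallel to $\zeta$, then $\alpha=0$. In this case rotate $\nu,b,A$
by rotations $Q_j\to I$ such that $Q_j\nu$ is parallel to $\zeta_j$.

\smallskip
\textbf{(iii)} Let $z\in U_1$ lie on a crossing segment
$\{z_t:t_1\le t\le t_2\}$ with $t_1<0<t_2$. By \eqref{e:quadratic},
\begin{equation}\label{e:roots}
M_t\zeta_t=\alpha s\,(t-t_1)(t-t_2)\,\nu .
\end{equation}
So $M\zeta$ is a nonzero multiple of $\nu$, and $A$ is the solution of
\eqref{e:A}. Let $z'\in Z$ be close to $z$, and let $\nu'$ be the unit vector
close to $\nu$ that is parallel to $M'\zeta'$. Keep $\alpha$ and $s$, define
$A'$ by \eqref{e:A}, and choose $b'$ close to $b$ so that \eqref{e:adm} holds.
On the resulting line, $M'_t\zeta'_t$ is $\nu'$ times a quadratic polynomial
close to the one in \eqref{e:roots}. This polynomial has roots close to $t_1$
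and $t_2$. The corresponding states belong to $\Cc(\zeta_0',L)$ whenever
$\zeta_0'$ is close to $\zeta_0$. This proves the claim for $U_1$. For $U_k$
it follows by induction, using (ii).

\smallskip
\textbf{(iv)} These transformations map admissible segments to admissible
segments and act on $\Cc$ in the stated way. \qed

\section{Proof of Proposition \ref{p:main}}

In \ref{ss:functional} we reduce the proposition to a perturbation property.
In \ref{ss:geometric} we show that laminations inside $U$ can make the
Reynolds stress arbitrarily small. In \ref{ss:waves} we realize a single
lamination by a volume-preserving deformation. These two tools are combined in
\ref{ss:perturb}.

\subsection{Functional setup}\label{ss:functional}

\begin{definition}\label{d:sub}
A \emph{subsolution} is a triple $w=(\Phi,B,M)$ with the following
properties, where $\psi=\psi_0\circ\Phi^{-1}$ and $p=P(\psi)$.
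\begin{itemize}
\item[(S1)] $\Phi$ is a smooth volume-preserving diffeomorphism of
$\overline\Omega$, equal to the identity outside a compact subset of
$\Omega'$, and $B=(\nabla\Phi\,B_0)\circ\Phi^{-1}$.
\item[(S2)] $M\in C^\infty(\overline\Omega;\Sym)$, and $T(M,p)-T(M_0,p_0)$ is
divergence-free and compactly supported in $\Omega'$.
\item[(S3)] The state $z(x)=(\nabla\psi,B,M)(x)$ belongs to $U_x$ for every
$x\in\Omega'$.
\end{itemize}
The set of subsolutions is denoted by $X_0$.
\end{definition}

By assumption $w_0=(\mathrm{id},B_0,M_0)\in X_0$. Condition (S1) implies that
$B$ is nowhere zero, divergence-free and tangent to $\partial\Omega$, and that
$B\cdot\nabla\psi=0$.

By Lemma \ref{l:hull}(i) the pairs $(B,M)$ lie in a closed ball of
$L^2(\Omega)$, on which we fix a metric inducing the weak topology. On the
homeomorphisms of $\overline\Omega$ we use the complete metric
$\|\Phi-\Phi'\|_\infty+\|\Phi^{-1}-\Phi'^{-1}\|_\infty$. Let $X$ be the closure
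of $X_0$ in the product of these two spaces. Then $X$ is a complete metric
space.

Let $w\in X$, and define $\psi$ and $p$ as above. The map $\Phi$ preserves
volume and fixes $\partial\Omega\cup\Gamma$. Convex constraints survive weak
limits, so $M\ge B\otimes B$ and $L^{-1}\le\tr M\le L$ almost everywhere, and
$\psi$ is Lipschitz and satisfies the two inequalities in (b). The first
identity in \eqref{e:weak} holds, and $T(M,p)-T(M_0,p_0)$, extended by zero,
is divergence-free. The identity $\Div(\psi B)=0$ also passes to the limit,
because $\psi$ converges uniformly. Hence $B\cdot\nabla\psi=0$.

The functional
\[
J(w)=\int_\Omega\bigl(\tr M-|B|^2\bigr)\,dx
\]
is nonnegative and upper semicontinuous on $X$.

\begin{proposition}[The perturbation property]\label{p:perturb}
For every $w\in X_0$ there are $w_j\in X_0$ with $w_j\to w$ in $X$ and
$J(w_j)\to0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:main}]
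The sets $\{J<1/k\}$ are open, and they are dense by Proposition
\ref{p:perturb}. By Baire's theorem $\{J=0\}$ is dense in $X$. It contains a
sequence converging to $w_0$, so it suffices to show that each $w$ with
$J(w)=0$ gives a weak solution satisfying (a)--(c).

Since $M\ge B\otimes B$ and the traces agree, $M=B\otimes B$ almost
everywhere. This gives \eqref{e:weak}, (a) and (b). To prove (c), take
$w_j\in X_0$ with $w_j\to w$. Then
\[
\int_\Omega|B_j|^2\le\int_\Omega\tr M_j\longrightarrow\int_\Omega|B|^2,
\]
so $B_j\to B$ strongly in $L^2$. The flow of $B_j$ is
$Y^j_t=\Phi_j\circ Y^0_t\circ\Phi_j^{-1}$, and it converges uniformly to
$Y_t$. All these maps preserve volume. Approximating $B$ in $L^2$ by
continuous fields, we deduce that $B_j\circ Y^j_s\to B\circ Y_s$ in $L^2$ for
each $s$, with uniformly bounded norms. We can therefore pass to the limit in
\[
Y^j_t=\mathrm{id}+\int_0^tB_j\circ Y^j_s\,ds .
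\]
This gives the identity in (c) for almost every $x$ and all rational $t$, and
then for all $t$ by continuity.
\end{proof}

\subsection{Geometric setup}\label{ss:geometric}
In this subsection $\zeta_0$ and $L$ are fixed. The first lemma shows that $U$
contains a parabolic region on one side of $\Cc$. We write $a_j\ll b_j$ if
$a_j/b_j\to0$.

\begin{lemma}\label{l:local}
Let $z_j=(\zeta_j,B_j,M_j)\in Z$ converge to a point of $\Cc$. Suppose that
$q_j:=\zeta_j\cdot M_j\zeta_j>0$ and $|M_j\zeta_j|^2\ll q_j$. Then $z_j\in U$
for all large $j$.
\end{lemma}

\begin{proof}
Note that $q_j\le|\zeta_j||M_j\zeta_j|\to0$. Choose $t_j$ with
$|M_j\zeta_j|\ll t_j\ll\sqrt{q_j}$, and a unit vector $k_j\perp\zeta_j$. The
direction
\[
(0,\,0,\,k_j\otimes\zeta_j+\zeta_j\otimes k_j)
\]
is admissible, with normal orthogonal to $k_j$ and $\zeta_j$. Moving along it
by $\pm t_j$ leaves $q_j$ unchanged and adds $\pm t_j|\zeta_j|^2k_j$ to
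$M_j\zeta_j$. It suffices to show that the two states obtained in this way
belong to $U_1$. We may therefore assume, dropping the index $j$, that
\[
q\ll e\ll\sqrt q,\qquad\text{where }e=|M\zeta| .
\]
Let $\nu=M\zeta/e$. Then $\zeta\cdot\nu=q/e\to0$. Hence $|\zeta_\perp|$ and
$m=\nu\cdot M\nu$ stay away from zero, the latter because the limit matrix is
positive definite on $\zeta^\perp$. Put
\[
\alpha=\sqrt{q/m},\qquad s=-e/\alpha,\qquad
b=-\alpha\,(B\cdot\nu)\,\zeta_\perp/|\zeta_\perp|^2,
\]
and define $A$ by \eqref{e:A}. The direction $(\alpha\nu,b,A)$ is admissible.
It tends to zero, since $\alpha\to0$ and $s\to0$. Moreover
\[
(A\zeta+\alpha M\nu)\cdot\nu=s\,\zeta\cdot\nu+\alpha m=-q/\alpha+\alpha m=0,
\]
so \eqref{e:quadratic} becomes $M_t\zeta_t=e(1-t^2)\nu$. For large $j$ the
states at $t=\pm1$ therefore lie in $\Cc$, and they bound a crossing segment
through $z$.
\end{proof}

We recall the convex hull computed in \cite[Lemma 3.2(iv)]{DS}, in dimension
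two. Let $B\in\R^2$ and let $M$ be a symmetric $2\times2$ matrix with
$M\ge B\otimes B$. Then $(B,M)$ is a finite convex combination of pairs
$(v,v\otimes v)$ with $|v|^2=\tr M$.

\begin{lemma}\label{l:convex}
Let $f:U\to[0,\infty)$ be convex on every admissible segment contained in $U$,
and suppose that $f\le\tr R$. Then $f\equiv0$.
\end{lemma}

\begin{proof}
By convexity it suffices to show that $f$ tends to zero at both ends of every
crossing segment. Let $z=(\zeta,B,M)$ and $z'=(\zeta',B',M')$ be the endpoints,
and let $z_j=(1-\theta_j)z+\theta_jz'$ with $\theta_j\downarrow0$. The vectors
$\zeta$ and $\zeta'$ are not parallel, because $\alpha\ne0$ and $\nu$ is not
parallel to $\zeta$. Hence $\zeta\cdot M'\zeta>0$. Since $M\ge0$ and
$M\zeta=0$, we obtain, for some $c,C>0$ and all large $j$,
\begin{equation}\label{e:linear}
\zeta_j\cdot M_j\zeta_j\ge\theta_j\,\zeta_j\cdot M'\zeta_j\ge c\,\theta_j,
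\qquad|M_j\zeta_j|\le C\theta_j .
\end{equation}

In the plane $\zeta^\perp$ write
$(B,M)=\sum_i\lambda_i(v_i,v_i\otimes v_i)$ as a convex combination with
$|v_i|^2=\tr M$. Fix $\delta\in(0,\frac12)$, set
\[
h_i=(1-\delta)\,(0,\ v_i-B,\ v_i\otimes v_i-M),
\]
and let $H$ be the convex hull of the $h_i$. Then $\sum_i\lambda_ih_i=0$. On
$z+H$ the vector $\zeta$ and the trace of $M$ are constant, $M\zeta=0$, and
$R\ge\delta R(z)$ by concavity. Thus $z+H$ is a compact subset of $\Cc$. Since
$|(1-\delta)v_i+\delta B|\ge(1-2\delta)|v_i|$, we also have
\[
\tr R(z+h_i)\le4\delta L .
\]

Choose rotations $Q_j\to I$ with $Q_j\zeta$ parallel to $\zeta_j$, and let
them act on $H$. The states in $z_j+Q_jH$ belong to $Z$ and have the same
values of $\zeta$ and $M\zeta$ as $z_j$. By \eqref{e:linear}, Lemma
\ref{l:local} and compactness, $z_j+Q_jH\subset U$ for large $j$. Every
segment in this convex set is admissible, with normal parallel to $\zeta_j$.
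Consequently
\[
\limsup_{j\to\infty}f(z_j)\le
\limsup_{j\to\infty}\sum_i\lambda_i\tr R(z_j+Q_jh_i)\le4\delta L .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Oscillations by volume-preserving shears}\label{ss:waves}
A shear with gradient $I+t\,c\otimes\nu$, where $c\perp\nu$, changes $B$ by
$t(B\cdot\nu)c$ and $\zeta$ by $-t(\zeta\cdot c)\nu$. If $B\cdot\nu\ne0$, an
admissible direction has exactly this form: with $c=b/(B\cdot\nu)$,
\eqref{e:adm} gives
\begin{equation}\label{e:shear}
(\alpha\nu,b,A)=\bigl(-(\zeta\cdot c)\nu,\ (B\cdot\nu)c,\ A\bigr).
\end{equation}

\begin{lemma}\label{l:dense}
Let $z\in Z$ with $B\ne0$. Every admissible direction at $z$ is a limit of
admissible directions at $z$ whose normals $\nu'$ satisfy $B\cdot\nu'\ne0$.
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is not parallel to $\zeta$. Take $\nu'\to\nu$ with
$B\cdot\nu'\ne0$ and keep $\alpha$. The two linear conditions on $b'$ in
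\eqref{e:adm} remain independent in the limit, so they have solutions
$b'\to b$.

Suppose next that $\nu$ is parallel to $\zeta$, so that $\alpha=0$. Choose
$b'\to b$ such that $b'$ and $B$ span $\zeta^\perp$. Then choose $\nu'\to\nu$
orthogonal to $b'$ and not parallel to $\zeta$. Necessarily $B\cdot\nu'\ne0$.

In both cases take $A'=QAQ^T$, where $Q\to I$ is a rotation with $Q\nu=\nu'$.
\end{proof}

We localize the shears by flows of divergence-free fields, as in \cite{MS},
and the stress by a classical stress function.

\begin{lemma}\label{l:wave}
Let $w\in X_0$ have state $z=(\zeta,B,M)$. Let $G\subset\subset\Omega'$ be a
ball, $\chi\in C_c^\infty(G)$, and let $g$ be smooth and $1$-periodic with
mean zero. Let $|\nu|=1$, $c\perp\nu$ and $A\nu=\frac12(\tr A)\nu$. Then there
are triples $w_j$ satisfying \textup{(S1)} and \textup{(S2)} whose states
$z_j$ equal $z$ outside $G$ and satisfy, uniformly,
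\begin{equation}\label{e:wave}
z_j=z+\chi(x)\,g(jx\cdot\nu)\,
\bigl(-(\zeta\cdot c)\nu,\ (B\cdot\nu)c,\ A\bigr)+O(1/j).
\end{equation}
Moreover $\Phi_j\to\Phi$ and $\Phi_j^{-1}\to\Phi^{-1}$ uniformly, and
$(B_j,M_j)\rightharpoonup(B,M)$.
\end{lemma}

\begin{proof}
Let $\tilde g$ be periodic with $\tilde g''=g$. Put
$\phi=j^{-2}\chi(x)\tilde g(jx\cdot\nu)$ and $\gamma=\chi(x)g(jx\cdot\nu)$, so
that $\nabla^2\phi=\gamma\,\nu\otimes\nu+O(1/j)$. The field
\[
V=(\nu\cdot\nabla\phi)\,c-(c\cdot\nabla\phi)\,\nu
\]
is divergence-free and supported in $G$. Since $c\perp\nu$,
\[
V=O(1/j),\qquad V\cdot\nu=O(1/j^2),\qquad
\nabla V=\gamma\,c\otimes\nu+O(1/j).
\]
Along a trajectory of $V$, both $x$ and $jx\cdot\nu$ change by $O(1/j)$ in unit
time, and hence so does $\gamma$. As $(c\otimes\nu)^2=0$, the time-one map
$\Psi_j$ satisfies
\[
\Psi_j=\mathrm{id}+O(1/j),\qquad\nabla\Psi_j=I+\gamma\,c\otimes\nu+O(1/j).
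\]
Set $\Phi_j=\Psi_j\circ\Phi$. Then $p_j=p+O(1/j)$ and
\[
B_j=(\nabla\Psi_j\,B)\circ\Psi_j^{-1},\qquad
\nabla\psi_j=\bigl((\nabla\Psi_j)^{-T}\nabla\psi\bigr)\circ\Psi_j^{-1}.
\]
This gives the first two components of \eqref{e:wave}.

Next let $S=A-\frac12(\tr A)I$, so that $S\nu=0$, and define
\[
\Sigma=(\partial_\nu^2\phi)\,S-\nu\otimes S\nabla\partial_\nu\phi
-S\nabla\partial_\nu\phi\otimes\nu+(S:\nabla^2\phi)\,\nu\otimes\nu .
\]
This field is symmetric and supported in $G$. The divergences of the first and
third terms cancel, and so do those of the second and fourth. Furthermore
$\Sigma=\gamma S+O(1/j)$. Define $M_j$ by $T(M_j,p_j)=T(M,p)+\Sigma$. Then
(S2) holds and $M_j=M+\gamma A+O(1/j)$. The weak convergence follows from
\eqref{e:wave}, because $g$ has mean zero.
\end{proof}

\subsection{Proof of the perturbation property}\label{ss:perturb}

\textbf{Step 1. Lamination envelopes.}
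By Lemma \ref{l:hull}(iii), the set
$\mathcal U=\{(x,z):x\in\Omega',\ z\in U_x\}$ is open in $\Omega'\times Z$. On
$\mathcal U$ define $f_0(x,z)=\tr R(z)$ and
\[
f_{k+1}(x,z)=\inf\bigl\{\theta f_k(x,z^1)+(1-\theta)f_k(x,z^2)\bigr\}.
\]
The infimum runs over all $\theta\in(0,1)$ and all admissible segments
$[z^1,z^2]\subset U_x$, possibly degenerate, with
$z=\theta z^1+(1-\theta)z^2$. We have $0\le f_{k+1}\le f_k\le L$. By Lemma
\ref{l:hull}(ii) and induction, each $f_k$ is upper semicontinuous. The limit
of $f_k(x,\cdot)$ is convex on admissible segments in $U_x$, so it vanishes by
Lemma \ref{l:convex}.

For $w\in X_0$ with state $z$, let
\[
J_k(w)=\int_{\Omega'}f_k(x,z(x))\,dx .
\]
Then $J_0=J$, and $J_k(w)\to0$ by dominated convergence. It therefore suffices
to prove the following claim, and to apply it successively with
$k-1,k-2,\dots,0$ for a large $k$.

\smallskip
\noindent\textbf{Claim.} For all $w\in X_0$, $k\ge0$ and $\delta>0$ there are
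$w_j\in X_0$ with $w_j\to w$ and
$\limsup_jJ_k(w_j)\le J_{k+1}(w)+C\delta$, where $C$ depends only on $L$ and
$|\Omega|$.

\smallskip
\textbf{Step 2. Perturbation in a small ball.}
Let $x_0\in\Omega'$ be a Lebesgue point of $x\mapsto f_{k+1}(x,z(x))$. Choose
an admissible segment in $U_{x_0}$, with endpoints $z^i=z(x_0)+t_i\bar z$,
where $t_1<0<t_2$ and $\theta t_1+(1-\theta)t_2=0$, such that
\[
\theta f_k(x_0,z^1)+(1-\theta)f_k(x_0,z^2)<f_{k+1}(x_0,z(x_0))+\delta .
\]
We have $B(x_0)\ne0$, the set $\mathcal U$ is open, and $f_k$ is upper
semicontinuous. By Lemma \ref{l:dense} we may therefore assume that $\bar z$
has the form \eqref{e:shear}.

Take a smooth $1$-periodic $g$ with mean zero and values in $[t_1,t_2]$, equal
to $t_1$ and $t_2$ on fractions of the period at least $\theta-\delta$ and
$1-\theta-\delta$ respectively. Let $G$ be a ball centred at $x_0$. Choose
$\chi\in C_c^\infty(G;[0,1])$ equal to $1$ outside a subset of $G$ of measure
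$\delta|G|$, and apply Lemma \ref{l:wave}.

The states $z_j(x)$ belong to $Z$ by (S1). If $G$ is small and $j$ is large,
\eqref{e:wave} shows that for $x\in G$ they are as close to $[z^1,z^2]$ as we
wish. Hence (S3) holds, and $w_j\in X_0$. Where $\chi=1$ and
$g(jx\cdot\nu)=t_i$, the state is close to $z^i$, so that
$f_k(x,z_j(x))\le f_k(x_0,z^i)+\delta$. Since $0\le f_k\le L$ and $x_0$ is a
Lebesgue point, we obtain for every sufficiently small $G$
\begin{equation}\label{e:ball}
\limsup_{j\to\infty}\int_Gf_k(x,z_j(x))\,dx\le
\int_Gf_{k+1}(x,z(x))\,dx+C\delta|G| .
\end{equation}

\smallskip
\textbf{Step 3. Conclusion.}
By Vitali's covering theorem, finitely many disjoint balls of this kind cover
$\Omega'$ up to a set of measure less than $\delta$. We perform the
perturbations of Step 2 in all of them at once. This is possible because the
maps $\Psi_j$ and the stresses $\Sigma$ belonging to different balls have
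disjoint supports. Summing \eqref{e:ball} and using $f_k\le L$ on the
remaining set proves the Claim, and with it Proposition \ref{p:perturb}. \qed

\section{Construction of suitable subsolutions}

It remains to find states that satisfy \eqref{e:hyp} and can be assembled into
a divergence-free stress. We show that states with isotropic Reynolds stress
have this property.

\begin{proposition}\label{p:isotropic}
For all $\mu,\Lambda>0$ there are $L>1$ and $\eps_0>0$ such that every
$z=(\zeta,B,M)\in Z$ with $|B|\le\Lambda$ and $|R(z)-\mu I|\le\eps_0$ belongs
to $U(\zeta,L)$.
\end{proposition}

The proof rests on an explicit family of crossing segments.

\begin{lemma}\label{l:diagonal}
Let $m_1,m_3>0$, $m_2>m_3$ and $0\le h\le\sqrt{m_2-m_3}$. Then the state
$(e_3,\,he_2,\,\diag(m_1,m_2,m_3))$ belongs to $U(e_3,L)$ for some $L$.
\end{lemma}

\begin{proof}
The direction $(0,0,e_1\otimes e_3+e_3\otimes e_1)$ is admissible, with normal
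$e_2$. It is therefore enough to treat the states $z=(e_3,he_2,M)$ obtained by
giving the matrix the additional entries $M_{13}=M_{31}=\beta$, for all small
$\beta\ne0$. We show that $z$ lies on a crossing segment.

Let $\nu=Me_3/|Me_3|$, and complete it to an orthonormal basis $(\tau,\nu)$ of
the plane $e_2^\perp$. In this basis write
\[
e_3=(\zeta_\tau,\zeta_\nu),\qquad
M|_{e_2^\perp}=\begin{pmatrix}a&c\\c&d\end{pmatrix}.
\]
For small $\beta\ne0$ this matrix is positive definite, $\zeta_\tau\ne0$ and
$\zeta_\nu>0$. The choice of $\nu$ means that $a\zeta_\tau+c\zeta_\nu=0$, and
in particular $c\ne0$. As $\beta\to0$ we have $(a,c,d)\to(m_1,0,m_3)$. For
$y>0$ define
\begin{gather*}
\zeta(y)=(\zeta_\tau,\,y\zeta_\nu),\qquad
N(y)=\begin{pmatrix}ay&c\\c&c^2/(ay)\end{pmatrix},\\
m(y)=m_2+\Bigl(\frac{c^2}{ay}-d\Bigr)-a(y-1).
\end{gather*}
The matrix $N(y)$ is nonnegative and has rank one. Moreover $N(y)\zeta(y)=0$
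and $\zeta(y)\cdot e_3=\zeta_\tau^2+y\zeta_\nu^2>0$.

Fix $\delta\in(0,1)$. Since $ad>c^2$, the intermediate value theorem gives
$0<y_2<1<y_1$ with
\begin{equation}\label{e:means}
(1-\delta)y_1+\delta y_2=1,\qquad
\frac{1-\delta}{y_1}+\frac{\delta}{y_2}=\frac{ad}{c^2}.
\end{equation}
As $\beta\to0$ we get $y_2\to0$, $y_1\to(1-\delta)^{-1}$ and
$c^2/(ay_2)\to m_3/\delta$. Hence
\[
m(y_1)\to m_2-m_3-\frac{\delta m_1}{1-\delta},\qquad
m(y_2)\to m_2-m_3+m_1+\frac{m_3}{\delta}.
\]
For small $\delta$ both limits are positive, and the limit of
$(1-\delta)\sqrt{m(y_1)}+\delta\sqrt{m(y_2)}$ is at least
\[
\sqrt{m_2-m_3}-C\delta+\sqrt{m_3\delta}>h,
\]
where $C$ depends only on $m_1,m_2,m_3$. We fix such a $\delta$. For all small
$\beta$ we can then choose $h_1,h_2$ with
\[
h_i^2<m(y_i),\qquad(1-\delta)h_1+\delta h_2=h .
\]
Extend $N(y_i)$ by zero in the direction $e_2$ and set
\[
z^i=\bigl(\zeta(y_i),\ h_ie_2,\ N(y_i)+m(y_i)\,e_2\otimes e_2\bigr),
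\qquad i=1,2 .
\]
Both states belong to $\Cc(e_3,L)$ for large $L$, and
$z=(1-\delta)z^1+\delta z^2$ by \eqref{e:means}.

Finally, $z^2-z^1=(\alpha\nu,b,A)$ with $\alpha=(y_2-y_1)\zeta_\nu\ne0$. The
vector $b$ is parallel to $e_2$, so $b\cdot\nu=b\cdot e_3=0$, and also
$he_2\cdot\nu=0$. The matrix $A$ is diagonal in the basis $(\tau,\nu,e_2)$,
with
\[
A_{\nu\nu}=\frac{c^2}{a}\Bigl(\frac1{y_2}-\frac1{y_1}\Bigr)\ne0,\qquad
A_{\tau\tau}+A_{22}=A_{\nu\nu},
\]
by the definition of $m(y)$. Thus \eqref{e:adm} holds with $s=A_{\nu\nu}$.
Since $\nu$ is not parallel to $e_3$, the segment $[z^1,z^2]$ is a crossing
segment.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:isotropic}]
By Lemma \ref{l:hull}(iv) we may assume that $\zeta=e_3$ and $B=he_2$ with
$0\le h\le\Lambda$. The sets $U(e_3,L)$ are open and increase with $L$. By
compactness it suffices to show that each of the states
\[
\bigl(e_3,\ he_2,\ \diag(\mu,\mu+h^2,\mu)\bigr)
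\]
belongs to one of them. For $h>0$ this is Lemma \ref{l:diagonal}. For $h=0$
the state is the midpoint of the admissible segment, with normal $e_3$, whose
endpoints have $M=\mu\diag(\frac12,\frac32,1)$ and
$M=\mu\diag(\frac32,\frac12,1)$. Lemma \ref{l:diagonal} applies to the first
endpoint, and to the second after a rotation about $e_3$.
\end{proof}

\section{Proofs of Theorem \ref{t:main} and Theorem \ref{t:shadow}}

\subsection{Theorem \ref{t:main}}
For a large constant $p_*$ let
\[
M_0=2(p_*-p_0)\,I .
\]
Then $T(M_0,p_0)=-p_*I$ is divergence-free. With $\lambda^2=2p_*$, the pair
$(B_0/\lambda,M_0/\lambda^2)$ converges uniformly to $(0,I)$ as
$p_*\to\infty$. Proposition \ref{p:isotropic}, with $\mu=1$, and Lemma
\ref{l:hull}(iv) show that \eqref{e:hyp} holds for large $p_*$ and a suitable
$L$.

Proposition \ref{p:main} now gives solutions $(B_j,p_j)$ satisfying (a)--(c),
with $\Phi_j\to\mathrm{id}$ uniformly. They satisfy
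$B_j\rightharpoonup B_0$, whereas for large $p_*$
\[
\int_\Omega|B_j|^2\longrightarrow\int_\Omega\tr M_0>\int_\Omega|B_0|^2 .
\]
So no subsequence is constant, and infinitely many of the $B_j$ are distinct.
\qed

\begin{remark}
By the last assertion of Proposition \ref{p:main}, these solutions exert the
constant normal traction $-p_*n$ on $\partial\Omega$. In particular
\eqref{e:weak} holds for all smooth $\varphi$ tangent to the boundary, not
only for compactly supported ones.
\end{remark}

\subsection{Theorem \ref{t:shadow}}
Choose $\mu>0$ with $4\mu\Lambda^3<\eta^2$. Let $L$ and $\eps_0\le\mu/3$ be
given by Proposition \ref{p:isotropic}, and put $\eps=\eps_0/(8\Lambda)$. The
residual force
\[
F=\curl B_0\times B_0-\nabla p_0=\Div T(B_0\otimes B_0,p_0)
\]
has a smooth extension to $\R^3$ bounded by $2\eps$. The domain lies in a cube
$\prod_i[a_i,a_i+\Lambda]$. Let $E$ be the diagonal matrix field with entries
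$E_{ii}=-\int_{a_i}^{x_i}F_i\,dx_i$. Then $\Div E=-F$, and
$|E|\le2\Lambda\eps$ in $\Omega$. Define
\[
M_0=B_0\otimes B_0+R_0,\qquad R_0=\mu I+E-(\tr E)I .
\]
A direct computation gives
\[
T(M_0,p_0)=T(B_0\otimes B_0,p_0)+E-\tfrac{\mu}{2}I,
\]
which is divergence-free. Since $|R_0-\mu I|\le4|E|\le\eps_0$, condition
\eqref{e:hyp} holds. The solutions provided by Proposition \ref{p:main}
satisfy
\[
\lim_{j\to\infty}\int_\Omega|B_j-B_0|^2=\int_\Omega\tr R_0,
\qquad0<\int_\Omega\tr R_0\le4\mu\Lambda^3<\eta^2 .
\]
As before, infinitely many of them are distinct, and
$\|B_j-B_0\|_{L^2}\le\eta$ for large $j$. \qed

\end{document}
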